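\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\nn}{\mathbf n}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\esc}{\mathfrak e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Optimal clumping and sharp time scale for the large excursions\\ of quasi-stationary birth and death systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multispecies birth and death process with large carrying capacity $K$ makes rare excursions out of a neighborhood of its equilibrium. Collet, Mart\'inez and M\'el\'eard proved that, for one suitably chosen clumping scale, the number of time intervals containing such an excursion is asymptotically Poisson. We determine all the scales for which this holds. If $m_K$ is the mean exit time, the total variation error at scale $\eta$ is of exact order $\min\{1,\,1/(K\eta)+\eta/m_K\}$, up to an exponentially small term. For smooth data we compute $m_K$ with relative error $O(K^{-1}\log^4K)$ in every dimension, without assuming reversibility, smoothness of the large deviation potential, or nondegeneracy of its minima. We also describe the exits without any clumping: they form a Poisson process of clusters generated by an explicit random walk. Finally, we remove the assumption that the drift points inward on the boundary.
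\end{abstract}

\section{Introduction}

\subsection{The model and main results}

Let $N=N^{(K)}$ be a birth and death process on $\Z_+^d$. At state $n$, an individual of species $j$ is born at rate $KB_j(n/K)$ and dies at rate $KD_j(n/K)$. We put $r_{e_j}=B_j$ and $r_{-e_j}=D_j$, so that the generator is
\[
Lf(n)=K\sum_v r_v(n/K)\big(f(n+v)-f(n)\big),\qquad v\in\{\pm e_1,\dots,\pm e_d\}.
\]
Let $\bar r=\sum_vr_v$, let $F=B-D$, and let $\varphi_t$ be the flow of $F$. This flow has a stable equilibrium $x_*$, and the process spends most of its life near $n_*=[Kx_*]$.

Let $A$ be an open set containing $x_*$, and $K*A=KA\cap\Z^d$. We are interested in
\[
\cO_K=\{t\ge0:\ N(t)\notin K*A\},\qquad T_A=\inf\cO_K,\qquad m_K=\EE_{n_*}T_A .
\]
For a clumping scale $\eta>0$, let $X_j(\eta)$ be the indicator of the event that $\cO_K$ meets $[j\eta,(j+1)\eta)$. The main theorem of Collet, Mart\'inez and M\'el\'eard \cite[Theorem 1.1]{CMM} concerns the process started from its quasi-stationary distribution $\nu_K$. It provides $\eta_K$ and $M_K$ such that
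\begin{equation}\label{old}
\lim_{K\to\infty}\dtv\Big(\sum_{j=0}^{[M_Ks]}X_j(\eta_K),\ \mathrm{Poisson}(s)\Big)=0\qquad\text{for all }s>0 .
\end{equation}
(We write $\dtv$ for the total variation distance between the laws.) In that construction $\eta_K>[K^2]$ is defined implicitly and $M_K$ is exponentially large. The time scale $M_K\eta_K$ is computed up to a factor $e^{o(K)}$, and the repeated crossings of the boundary during an excursion are not described.

Assumptions \textbf{(HL)}, \textbf{(HS)} and \textbf{(HI)} of Subsection \ref{hypo} are in force throughout. They allow the initial law to be $\nu_K$, or $\delta_{[Kx_0]}$ with $x_0\in A$. Our first result gives the order of the error at every clumping scale.

\begin{theorem}\label{main}
Let $\varepsilon_K(\eta)=\min\{1,\ \frac1{K\eta}+\frac{\eta}{m_K}\}$. For $s>0$ there are $c,C>0$ such that, for all large $K$ and all $\eta>0$,
\begin{equation}\label{rate}
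c\,\varepsilon_K(\eta)-e^{-cK}\le\dtv\Big(\sum_{j=0}^{[sm_K/\eta]}X_j(\eta),\ \mathrm{Poisson}(s)\Big)\le C\,\varepsilon_K(\eta)+e^{-cK}.
\end{equation}
The estimate is locally uniform in $s$. Moreover, \eqref{old} holds if and only if
\[
K\eta_K\to\infty,\qquad M_K\to\infty,\qquad M_K\eta_K/m_K\to1 .
\]
\end{theorem}

Thus the lower threshold for clumping is the jump time scale $1/K$. To compute $m_K$ we need some notation. Let
\[
H(x,p)=\sum_vr_v(x)\big(e^{\la p,v\ra}-1\big),\qquad \ell(x,z)=\sup_p\big(\la p,z\ra-H(x,p)\big).
\]
The action of a path $\gamma$ is $\int\ell(\gamma,\dot\gamma)\,dt$. The potential $V(x)$ is the infimum of the action over paths of any duration from $x_*$ to $x$. We set
\[
V_*=\min_{\partial A}V,\qquad \cM=\{y\in\partial A:\ V(y)=V_*\}.
\]
Assume now that the rates and $\partial A$ are $C^\infty$; this is Assumption \textbf{(HR)}. The function $V$ need not be differentiable everywhere, but it is automatically smooth near $\cM$ and near the optimal paths leading to $\cM$ (Theorem \ref{pot}). There we define $b=H_p(\cdot,\nabla V)$, its flow $\Phi_t$, and
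\begin{equation}\label{amp}
\beta=\sum_ve^{\la\nabla V,v\ra}\Big(\la\nabla r_v,v\ra+\tfrac12r_v\la\nabla^2V\,v,v\ra\Big),\qquad
a(x)=\exp\Big(-\int_{-\infty}^0\beta(\Phi_tx)\,dt\Big).
\end{equation}
With $J_*=DF(x_*)$, let $\Sigma$ be the positive definite solution of
\[
J_*\Sigma+\Sigma J_*^T+\mathrm{diag}\big(B(x_*)+D(x_*)\big)=0 .
\]

Fix a small neighborhood $\Omega_0$ of $\cM$. To $x\in\Omega_0$ we attach two random walks on $\Z^d$ started at $0$. The continuous time walk $\xi^x$ jumps by $v$ at rate $r_v(x)$. The discrete time walk $\hat\xi^x$ steps by $-v$ with probability $r_v(x)e^{\la\nabla V(x),v\ra}/\bar r(x)$; these numbers sum to one because $H(x,\nabla V(x))=0$. Let $k_K=\lceil\log^2K\rceil$. For $x=n/K\in\Omega_0\setminus A$, put
\[
\esc_K(n)=\PP\big(n+\hat\xi^x_i\in K*A\ \text{ for }1\le i\le k_K\big),\qquad
\omega_K(n)=\frac{K\,\bar r(x)\,a(x)\,e^{-KV(x)}}{\sqrt{(2\pi K)^d\det\Sigma}}\;\esc_K(n),
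\]
and put $\omega_K(n)=0$ for all other $n$. Finally let $I_K=\int_{\partial A\cap\Omega_0}e^{-KV}d\sigma$, where $\sigma$ is surface measure (counting measure if $d=1$).

The lattice effects average out under the following condition.

\smallskip\noindent\textbf{(HG)} \emph{$\cM$ is a single point $y$, and the outer unit normal $\nn$ at $y$ is not proportional to an integer vector.}\smallskip

\noindent In this case we set $\theta=|\nabla V(y)|$ and
\[
\esc(u)=\PP\big(u+\la\nn,\hat\xi^y_i\ra<0\ \text{ for all }i\ge1\big),\qquad
\kappa=\bar r(y)\int_0^1e^{-\theta u}\,\esc(u)\,du .
\]

\begin{theorem}\label{scale}
Assume \textbf{(HR)}.

(i) We have $1/m_K\asymp K^{d/2}I_K$. More precisely,
\[
\frac1{m_K}=\Big(1+O\Big(\frac{\log^4K}K\Big)\Big)\sum_n\omega_K(n),\qquad
\sum_n\big|\PP(N(T_A)=n)-m_K\,\omega_K(n)\big|=O\Big(\frac{\log^4K}K\Big).
\]

(ii) Under \textbf{(HG)}, $1/m_K\sim a(y)\,\kappa\,(\det\Sigma)^{-1/2}(K/2\pi)^{d/2}I_K$. If in addition the Hessian $\mathsf H$ of $V|_{\partial A}$ at $y$ is nondegenerate, then
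\[
m_K\sim\frac1{a(y)\,\kappa}\sqrt{\frac{2\pi\det\Sigma\,\det\mathsf H}{K}}\;e^{KV_*}.
\]
\end{theorem}

We next describe $\cO_K$ itself. A \emph{clump} is a finite union of bounded intervals of $\R_+$ containing $0$. For a law $Q$ on clumps, let
\[
\mathscr P_K(Q)=\bigcup_{k\ge1}\big(t_k+K^{-1}\cV_k\big),
\]
where $(t_k)$ is a Poisson process of rate $1/m_K$ and $(\cV_k)$ is an independent i.i.d.\ sequence with law $Q$.

\begin{theorem}\label{fine}
Assume \textbf{(HR)} and fix $s>0$.

(i) Draw $n$ with probability proportional to $\omega_K(n)$. Let $\tilde Q_K$ be the law of the set of times $t$, before the $(k_K+1)$-th jump of $\xi^{n/K}$, at which $n+\xi^{n/K}(t)\notin K*A$. Then
\[
\dtv\big(\cO_K\cap[0,sm_K],\ \mathscr P_K(\tilde Q_K)\cap[0,sm_K]\big)=O\big(K^{-1}\log^4K\big).
\]

(ii) Under \textbf{(HG)}, $\tilde Q_K$ converges in total variation to the law $Q$ of
\[
\{t\ge0:\ u+\la\nn,\xi^y(t)\ra\ge0\},
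\]
where $u$ is independent of $\xi^y$ and has density $\bar r(y)e^{-\theta u}\esc(u)/\kappa$ on $[0,1]$.
\end{theorem}

With probability tending to one, the clumps of $\mathscr P_K(Q)$ that start before $sm_K$ are disjoint and end before $sm_K$. Hence, under \textbf{(HG)}, the exact number of exits during $[0,sm_K]$ converges in total variation to a compound Poisson law. So does $K$ times the time spent outside. The compounding laws are those of the number of components and of the Lebesgue measure of a $Q$-clump.

Assumption \textbf{(HS)}, taken from \cite{CMM}, requires $F$ to point inward on all of $\partial A$. For smooth data this can be dropped.

\begin{theorem}\label{general}
Assume \textbf{(HR)}. Theorems \ref{main}, \ref{scale} and \ref{fine} remain true without the inward condition \eqref{inward}, provided the set $A_0$ in \textbf{(HI)} is contained in $\{V<V_*\}$. This covers the initial law $\nu_K$.
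\end{theorem}

The picture of rare visits as Poisson clumps is that of Aldous \cite{Al}. Regeneration was used to obtain compound Poisson approximations for Markov chains by Erhardsson \cite{E1,E2}, who treats sojourns of one-dimensional birth and death chains, and to obtain cluster limits by Resnick and Zeber \cite{RZ}. Section \ref{sec3} uses the same device. The two-sided bound \eqref{rate} and the identification of the intensity and of the clump law are what we add. Constants like $\kappa$ are familiar from the theory of extremes of random walks, see \cite{Ig}.

For one species the process is reversible, and sharp extinction times are known \cite{CCM1,HYZ}. In higher dimension, Landim and Seo \cite{LS} proved an Eyring--Kramers formula for nonreversible walks whose invariant measure is an explicit Gibbs measure. Here no such measure is available. WKB expansions for population models are widely used at a formal level \cite{AM}, and rigorous expansions of Feynman--Kac functionals of jump processes are given in \cite{FS}. For diffusions, the counterpart of the factor $a$ appears in \cite{Sh,Day,BR}. The result closest to Theorem \ref{scale} is that of Le Peutrec, Michel and Nectoux \cite{LMN}. They obtain a full expansion of the mean exit time of a diffusion, also without an inward condition, assuming a smooth potential with nondegenerate minima on the boundary. We know of no earlier proof of Theorems \ref{scale} and \ref{fine} for nonreversible birth and death processes.

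Section \ref{sec2} collects elementary estimates, and Section \ref{sec3} proves Theorem \ref{main}. In Section \ref{sec4} we construct an almost invariant measure and compute the flux through the boundary. Section \ref{sec5} treats the clump law and general domains. The regularity of $V$ is proved in the Appendix.

The main difficulty is that a WKB measure is invariant only up to powers of $1/K$, whereas the flux is exponentially small. We overcome it with a bound on exit probabilities that is accurate up to a polynomial factor (Lemma \ref{apriori}). Our methods do not cover the extinction time, since the rates degenerate at the origin.

\subsection{Standing assumptions}\label{hypo}

\begin{description}
\item[(HL)] There is an open set $\mathcal B$ in the interior of $\R_+^d$, forward invariant under $\varphi$, on which all the $r_v$ are positive and $C^2$. The point $x_*\in\mathcal B$ is a zero of $F$ that attracts every point of $\mathcal B$, and the eigenvalues of $J_*$ have negative real parts. Paths in the definition of $V$ are taken in $\mathcal B$.
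\item[(HS)] $A$ is open, bounded and connected, $x_*\in A$, $\bar A\subset\mathcal B$, and $\partial A$ is $C^2$. The outer unit normal $\nn$ satisfies
\begin{equation}\label{inward}
\la F,\nn\ra<0\quad\text{on }\partial A .
\end{equation}
\item[(HI)] There are a compact set $A_0\subset A$ and $c>0$ such that $\PP(N(0)\in K*A_0)\ge1-e^{-cK}$ for large $K$.
\end{description}

The hypotheses (HV) of \cite{CMM}, which come from \cite{CCM2}, give \textbf{(HL)} with $\mathcal B$ the open orthant. Here we read ``regular'' as $C^2$, and we take each rate to be positive in the open orthant, as the large deviation arguments of \cite{CMM} require. By \cite[Corollary 2.6]{CMM}, $\nu_K(K*G^c)\le e^{-c_GK}$ for every $G$ satisfying \textbf{(HS)}. Hence $\nu_K$ satisfies \textbf{(HI)} with $A_0$ an arbitrarily small ball around $x_*$. This is the only result of \cite{CMM} that we use.

Below, $c$ and $C$ are positive constants that may change from line to line, and $K$ is large. We write $x=n/K$, and a function $f$ on $\R^d$ also stands for the function $n\mapsto f(n/K)$.

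\section{Some estimates for the birth and death process}\label{sec2}

Let $\rho$ be the signed distance to $\partial A$, negative in $A$. Fix $\epsilon>0$ such that $\{|\rho|\le2\epsilon\}\subset\mathcal B$ and such that $\rho$ is $C^2$ with $\la F,\nabla\rho\ra<0$ on this set. Let $G=\{\rho<\epsilon\}$, and let $\tau$ be the hitting time of $n_*$. We put
\[
h(n)=\PP_n(T_A<\tau),\quad w(n)=\EE_n(\tau\wedge T_A),\quad w_G(n)=\EE_n(\tau\wedge T_G),\quad \bar w=\max w_G<\infty .
\]
For a $C^2$ function $\Psi$, Taylor's formula gives, locally uniformly,
\begin{equation}\label{taylor}
Le^{K\Psi}=\big(KH(x,\nabla\Psi)+O(1)\big)e^{K\Psi}.
\end{equation}

\subsection{Return to the equilibrium}

Let $U(x)=\alpha\int_0^\infty|\varphi_t(x)-x_*|^2dt$. The function $\varphi_t-x_*$ and its first two derivatives decay exponentially, locally uniformly in $\mathcal B$. So $U$ is $C^2$, and $\la F,\nabla U\ra=-\alpha|x-x_*|^2$. For every small enough $\alpha>0$ we have on $\bar G$
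\begin{equation}\label{U}
U\asymp|x-x_*|^2,\qquad|\nabla U|\le C|x-x_*|,\qquad H(x,\nabla U)\le-c|x-x_*|^2 .
\end{equation}

\begin{lemma}\label{return}
Let $\mathcal D=\{n:\|n-n_*\|_1\le R_0\sqrt K\}$ with $R_0$ a large constant, and let $t_K=\exp(K^{2/3})$. Then
\[
\bar w\le CK+\max_{\mathcal D}w_G,\qquad\bar w\le e^{C\sqrt K},\qquad\max_n\PP_n(\tau\wedge T_G>t_K)\le e^{-K}.
\]
\end{lemma}

\begin{proof}
On $(K*G)\setminus\mathcal D$ we have $LU\le-\alpha|x-x_*|^2+C/K\le-1/K$. By Dynkin's formula, the mean time needed to enter $\mathcal D$ or leave $K*G$ is at most $CK$. This gives the first bound.

From a point of $\mathcal D$, the process follows a given shortest path to $n_*$ with probability at least $e^{-C\sqrt K}$. The attempt takes a mean time less than $1$. Hence $\bar w\le CK+1+(1-e^{-C\sqrt K})\bar w$, which gives the second bound. The third follows from $\PP_n(\tau\wedge T_G>2j\bar w)\le2^{-j}$.
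\end{proof}

\subsection{The boundary layer}

The process leaves $K*A$ through the set $\partial_K=\{n:0\le K\rho(n/K)\le1\}$. Let $(Y_i)_{i\ge0}$ be the jump chain of $N$. Let $\cN$ be the last index $i$, before the chain hits $n_*$, such that $Y_i\notin K*A$.

\begin{lemma}\label{layer}
For some $\alpha>0$ we have $h(n)\le e^{\alpha K\rho(x)}+e^{-cK}$ for all $n$. For $n\in\partial_K$ and $k\ge0$,
\[
\PP_n(T_G<\tau)\le e^{-cK},\qquad\PP_n(\cN\ge k)\le Ce^{-ck}+e^{-cK}.
\]
\end{lemma}

\begin{proof}
For small $\alpha$, $H(x,\alpha\nabla\rho)\le-c$ on $\{|\rho|\le2\epsilon\}$. Let $f=\exp(\alpha K\max(\rho,-\epsilon))$. Use \eqref{taylor} where $\rho\ge-\epsilon+1/K$, and bound $f$ directly elsewhere. This gives
\[
Lf\le-cKf+CKe^{-\alpha\epsilon K}\quad\text{on }K*G .
\]
By Dynkin's formula and Lemma \ref{return}, $\EE_nf(N(T))\le f(n)+e^{-cK}$ for every stopping time $T\le\tau\wedge T_G$. Since $f\ge1$ outside $K*A$ and $f\ge e^{\alpha\epsilon K}$ outside $K*G$, the first two bounds follow.

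For $n\in K*G$ we also get $\EE_nf(Y_1)\le(1-c)f(n)+Ce^{-\alpha\epsilon K}$. The last bound follows by iterating this inequality, because $h\le f+e^{-cK}$ and
\[
\PP_n(\cN\ge k)\le\PP_n(T_G<\tau)+\EE_n\big(h(Y_k);\ Y_0,\dots,Y_k\in K*G\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

\subsection{Exponential law in total variation}

Let $\pi_K$ be the law of $N(T_A)$ under $\PP_{n_*}$, and let $\mathrm{Exp}_K$ be the exponential law with mean $m_K$. By the strong Markov property,
\begin{equation}\label{mean}
\EE_nT_A=w(n)+(1-h(n))\,m_K .
\end{equation}

\begin{lemma}\label{expo}
We have $m_K\ge e^{cK}$. Under \textbf{(HI)}, $\EE T_A=(1+O(e^{-cK}))m_K$, and the law of $(T_A,N(T_A))$ is within $e^{-cK}$ of $\mathrm{Exp}_K\otimes\pi_K$ in total variation.
\end{lemma}

\begin{proof}
Start from $n_*$ and let $q_*=K\bar r(n_*/K)$. The number $\mathcal G$ of visits to $n_*$ before $T_A$ is geometric, with parameter $p\le\max_vh(n_*+v)\le e^{-cK}$. The total time spent at $n_*$ is exponential with rate $q_*p$. Therefore
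\begin{equation}\label{lower}
\PP_{n_*}(T_A>t)\ge e^{-q_*pt},\qquad m_K\ge e^{cK}.
\end{equation}

Condition on the jump chain and on the holding times away from $n_*$. Then $T_A$ is a constant plus a Gamma variable of shape $\mathcal G$ and rate $q_*$. Its density is unimodal and bounded by $q_*\mathcal G^{-1/2}$. A shift by $t$ thus changes its law by at most $tq_*\mathcal G^{-1/2}$. Moreover
\[
\EE\,\mathcal G^{-1/2}\le\PP(\mathcal G\le p^{-1/2})+p^{1/4}\le2p^{1/4}.
\]
Hence, for $0\le t\le t_K$, the laws of $(T_A+t,N(T_A))$ and $(T_A,N(T_A))$ are within $e^{-cK}$ of each other.

Call an initial law $\mu$ \emph{good} if $\PP_\mu(\tau<T_A,\ \tau\le t_K)\ge1-e^{-cK}$. By the strong Markov property at $\tau$, the laws of $(T_A,N(T_A))$ under a good $\mu$ and under $\PP_{n_*}$ are within $e^{-cK}$. By \eqref{mean}, $\EE_\mu T_A=(1+O(e^{-cK}))m_K$. Laws satisfying \textbf{(HI)} are good by Lemmas \ref{return} and \ref{layer}.

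It remains to find one good law under which $T_A$ is exponential and independent of $N(T_A)$. The process killed outside $K*A$ is irreducible on the finite communicating class of $n_*$. Let $\hat\nu$ be its positive left Perron--Frobenius eigenvector, normalized to be a probability. Under $\hat\nu$, $T_A$ is exponential with some rate $\lambda$ and is independent of $N(T_A)$. By \eqref{lower}, $e^{-\lambda t}\ge\hat\nu(n_*)e^{-q_*pt}$ for all $t$, so $\lambda\le q_*p$. Thus $\PP_{\hat\nu}(T_A\le t_K)\le e^{-cK}$, and $\hat\nu$ is good by Lemma \ref{return}. In particular $\lambda m_K=1+O(e^{-cK})$, which completes the proof.
\end{proof}

\subsection{The Poisson process of clumps}

For a trajectory starting in $\partial_K$, let
\[
\cV=\{Kt:\ 0\le t<\tau,\ N(t)\notin K*A\}
\]
if $\tau<T_G$, and let $\cV=[0,2)$ otherwise. Let $Q_K$ be the law of $\cV$ under $\PP_{\pi_K}$. In $K*G$ the holding times have means of order $1/K$. By Lemma \ref{layer}, $\EE(\cN;\cN\le K)\le C$ and $\PP(\cN>K)\le e^{-cK}$. Therefore
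\begin{equation}\label{Q}
Q_K\big([0,1]\subset\cV\big)\ge c,\qquad\int\min\Big(1,\frac{\sup\cV}t\Big)dQ_K\le\frac Ct+e^{-cK}\quad\text{for all }t>0 .
\end{equation}

\begin{proposition}\label{poisson}
Locally uniformly in $s$, we have $\dtv\big(\cO_K\cap[0,sm_K],\ \mathscr P_K(Q_K)\cap[0,sm_K]\big)\le e^{-cK}$.
\end{proposition}

\begin{proof}
Let $T_0=0$ and $T_1=T_A$. For $k\ge1$, let $R_k$ be the first visit to $n_*$ after $T_k$, and let $T_{k+1}$ be the first exit after $R_k$. Let $\cV_k$ be the clump of the trajectory shifted by $T_k$.

By Lemmas \ref{return} and \ref{layer}, outside an event of probability $e^{-cK}$ we have $R_k-T_k\le t_K$ and the process stays in $K*G$ during $[T_k,R_k]$. In that case $\cO_K\cap[T_k,T_{k+1})=T_k+K^{-1}\cV_k$. A shift by at most $t_K$ changes $\mathrm{Exp}_K$ by at most $t_K/m_K$. So in that case, by Lemma \ref{expo}, the conditional law of $(T_{k+1}-T_k,\cV_{k+1})$ given the past up to $R_k$ is within $e^{-cK}$ of $\mathrm{Exp}_K\otimes Q_K$. The same holds for $(T_1,\cV_1)$.

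By successive maximal couplings, the first $[K]$ pairs agree with an i.i.d.\ sequence outside an event of probability $CKe^{-cK}$. Finally, a Poisson variable of mean $s$ is at least $[K]$ with probability at most $e^{-cK}$.
\end{proof}

\subsection{Counting the clumping intervals}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta=\eta/m_K$, $J=[s/\delta]+1$ and $S=\sum_{j<J}X_j(\eta)$. If $\delta>1$, then $\varepsilon_K(\eta)=1$ and $S\le s+1$, so \eqref{rate} is clear. Assume $\delta\le1$, and note that $s<J\delta\le s+\delta$.

By Proposition \ref{poisson} we may replace $\cO_K$ by $\mathscr P_K(Q_K)$. Let $\Pi$ be the number of Poisson points in $[0,J\eta)$. Let $S^0$ be the number of the $J$ intervals that contain such a point. Then $S^0\le S$, and $S^0$ is binomial with parameters $J$ and $1-e^{-\delta}$. If $S\ne S^0$, some clump reaches the right end of the interval in which it starts. By \eqref{Q},
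\begin{equation}\label{two}
\PP(S\ne S^0)\le J\delta\int\min\Big(1,\frac{\sup\cV}{K\eta}\Big)dQ_K\le\frac C{K\eta}+e^{-cK},\qquad
\PP(S^0\ne\Pi)\le\frac{J\delta^2}2\le C\delta .
\end{equation}
Since $\dtv(\Pi,\mathrm{Poisson}(s))\le\delta$, the upper bound follows. For the lower bound we distinguish two cases.

Suppose $\eta\ge\sqrt{m_K}$. Then $1/(K\eta)\le e^{-cK}$, so we may replace $S$ by $S^0$. For a law $(P_i)$ on the integers, the quantity $P_1^2-2P_0P_2$ is Lipschitz for the total variation distance, and it vanishes for Poisson laws. For the law of $S^0$ it equals $P_1^2/J$, where $P_1=J(1-e^{-\delta})e^{-(J-1)\delta}\ge se^{-s}/2$. The distance is therefore at least $c\delta-e^{-cK}$.

Suppose $\eta\le\sqrt{m_K}$. Then $\delta\le e^{-cK}$. Given $\Pi=1$, the point $t_1$ is uniform on $[0,J\eta)$. If $t_1$ lies within $1/K$ of the right end of its interval, this interval is not the last one, and $[0,1]\subset\cV_1$, then $S\ge2$. Also, $S=1$ forces $S^0=1$. By \eqref{Q} and \eqref{two},
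\[
\PP(S=1)\le se^{-s}\Big(1-c\min\Big(1,\frac1{K\eta}\Big)\Big)+e^{-cK}.
\]
This proves \eqref{rate}.

If \eqref{old} holds, then $M_K\to\infty$, because Poisson laws have unbounded support. By Lemma \ref{expo}, the sum in \eqref{old} vanishes with probability $\exp(-([M_Ks]+1)\eta_K/m_K)+o(1)$. Hence $M_K\eta_K\sim m_K$. Under these two conditions, apply \eqref{rate} with $sM_K\eta_K/m_K$ in place of $s$. It shows that \eqref{old} is equivalent to $K\eta_K\to\infty$.
\end{proof}

\section{Mean exit time and exit point}\label{sec4}

From now on we assume \textbf{(HR)}.

\subsection{The large deviation potential}

We modify the rates outside a neighborhood of $\bar G$ so that they are smooth and positive on $\R^d$ and constant outside a compact set. This does not affect the process up to time $T_G$. Let $W(x)$ be the infimum of the action over paths from $x$ to $A^c$, with $W=0$ on $A^c$. Then $V+W\ge V_*$. We set
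\[
\Gamma=\{x:\ V(x)+W(x)=V_*\}\supset\cM\cup\{x_*\}.
\]

\begin{theorem}\label{pot}
(i) The functions $V$ and $W$ are Lipschitz, $V\asymp|x-x_*|^2$ on $\bar G$, and $V>V_*$ outside $\bar A$. For some $\epsilon_0>0$, the set $\{V<V_*+\epsilon_0\}$ is contained in $G$, and neither this set nor the values of $V$ on it are affected by the modification.

(ii) For each $x$ there is $p_x$ such that $H(x,p_x)=0$, $|p_x|\le C|x-x_*|$ and
\begin{equation}\label{upper}
V(x+z)\le V(x)+\la p_x,z\ra+C|z|^2\qquad(|z|\le1).
\end{equation}
If $0<V(x)\le V_*$, then $p_x\ne0$.

(iii) There is an open set $\Omega$, with $\Gamma\subset\Omega\subset\{V<V_*+\epsilon_0\}$, on which $V$ is $C^\infty$ and $H(x,\nabla V)=0$. We have $\nabla^2V(x_*)=\Sigma^{-1}$. For $x\in\Omega$, $\Phi_tx$ stays in $\Omega$ for $t\le0$ and tends to $x_*$ as $t\to-\infty$. The eigenvalues of $Db(x_*)$ have positive real parts.

(iv) On $\cM$, $\nabla V$ is a positive multiple of $\nn$, and $\la b,\nn\ra>0$.
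\end{theorem}

The proof is given in the Appendix.

We take $\Omega_0=\{y+t\nn(y):\ y\in\partial A,\ d(y,\cM)<\epsilon_1,\ |t|<\epsilon_1\}$. Here $\epsilon_1$ is so small that $\bar\Omega_0\subset\Omega\cap\{|\rho|<\epsilon\}$ and that $\la\nabla V,\nabla\rho\ra$ and $\la b,\nabla\rho\ra$ are positive on $\bar\Omega_0$. Let $\cZ_K=K^{d-1}I_K$. Since $V$ is Lipschitz, $\cZ_K\ge ce^{-KV_*}$. Points outside $A$ at a fixed positive distance from $\cM$ satisfy $V\ge V_*+c$, so their contribution to the sums and integrals below is exponentially negligible. Comparing each term with an integral over its lattice cell, and integrating along the normals, we get
\begin{equation}\label{sum}
\sum_{x=n/K\in G\setminus A}e^{-KV(x)}\le C\cZ_K .
\end{equation}

\subsection{An almost invariant measure}

Let $L^*$ be the adjoint of $L$ for the counting measure. Fix $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $\Gamma\cup\bar\Omega_0$. Fix also a compact neighborhood $F_0\subset\Omega\setminus\Gamma$ of the support of $\nabla\chi$.

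\begin{lemma}\label{wkb}
The function $a$ of \eqref{amp} is smooth on $\Omega$, and $a(x_*)=1$. For every $k\ge1$ there is a nonnegative function $g=\chi\,(a+K^{-1}a_1+\dots+K^{1-k}a_{k-1})e^{-KV}$, with smooth $a_j$, such that
\[
|L^*g|\le C\big(K^{-k}\mathbf 1_G+K\mathbf 1_{F_0}\big)e^{-KV},\qquad
\sum_ng(n)=\sqrt{(2\pi K)^d\det\Sigma}\;\big(1+O(K^{-1})\big).
\]
\end{lemma}

\begin{proof}
For smooth $u$, Taylor's formula and $H(x,\nabla V)=0$ give an expansion to any order, locally uniformly in $\Omega$:
\[
e^{KV}L^*(ue^{-KV})=-\mathcal Tu+K^{-1}\mathcal T_1u+K^{-2}\mathcal T_2u+\cdots,\qquad\mathcal Tu=\la b,\nabla u\ra+\beta u .
\]
The $\mathcal T_j$ are differential operators with smooth coefficients.

Suppose that $u$ is a polynomial in $1/K$ with smooth coefficients, and that the left side equals $K^{-j}f+O(K^{-j-1})$. Then $f(x_*)=0$. Indeed, $\sum_nL^*(\chi ue^{-KV})=0$, and the normalized weights $\chi e^{-KV}$ concentrate exponentially fast at $x_*$. Taking $u=1$ gives $\beta(x_*)=0$.

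By Theorem \ref{pot}(iii) and the variational equations, $\Phi_t-x_*$ and all its derivatives decay exponentially as $t\to-\infty$, locally uniformly in $\Omega$. So if $f$ is smooth and $f(x_*)=0$, then $\mathcal Jf=\int_{-\infty}^0f\circ\Phi_t\,dt$ is smooth and $\la b,\nabla\mathcal Jf\ra=f$. In particular $a=e^{-\mathcal J\beta}$ is smooth and $\mathcal Ta=0$.

Assume that $a+\dots+K^{1-j}a_{j-1}$ leaves the residual $K^{-j}f_j+O(K^{-j-1})$. Then $f_j(x_*)=0$, and $a_j=a\,\mathcal J(f_j/a)$ solves $\mathcal Ta_j=f_j$. Adding $K^{-j}a_j$ cancels the residual at order $K^{-j}$. This proves the bound on $L^*g$.

The last formula is Laplace's method. Replacing the sum by an integral costs, by the midpoint rule, at most $C\sum_{K*G}(|x-x_*|^2+K^{-1})e^{-KV}=O(K^{d/2-1})$.
\end{proof}

\subsection{A priori bounds}

\begin{lemma}\label{poly}
We have $\bar w\le CK^d$.
\end{lemma}

\begin{proof}
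Take $g$ from Lemma \ref{wkb} with $k=d$, so that $\sum|L^*g|\le C$. On $K*G$ we have $w_GLw_G=-w_G$; at $n_*$ both sides vanish. The identity $\sum gL(w_G^2)=\sum w_G^2L^*g$ therefore reads
\[
K\sum_{n,v}g(n)r_v(x)\big(w_G(n+v)-w_G(n)\big)^2=2\sum gw_G+\sum w_G^2L^*g\le CK^d\bar w+C\bar w^2 .
\]
On $\mathcal D$ we have $g\ge c$. Each point of $\mathcal D$ is joined to $n_*$ by at most $R_0\sqrt K$ steps inside $\mathcal D$. By the Cauchy--Schwarz inequality, $\max_{\mathcal D}w_G^2\le CK^{-1/2}(K^d\bar w+\bar w^2)$. Lemma \ref{return} gives $\bar w^2\le CK^2+CK^d\bar w+CK^{-1/2}\bar w^2$, and the result follows.
\end{proof}

\begin{lemma}\label{apriori}
(i) There is $C_0$ such that, for $n\in K*G$ and $V_1\ge V_*$,
\[
\PP_n\big(T_A<\tau,\ V(N(T_A)/K)\ge V_1\big)\le K^{C_0}e^{K(V(x)-V_1)} .
\]
In particular $h\le K^{C_0}e^{K(V-V_*)}$ on $K*G$.

(ii) For every $\delta>0$ and all large $K$, $h\le e^{-K(W-\delta)}$ on $K*G$.
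\end{lemma}

\begin{proof}
Both statements are trivial outside $K*A$.

(i) Decrease the constant in the definition of $U$ so that $2U\le V$ on $\bar G$. Then $Z=K(V-U)\asymp K|x-x_*|^2$. For a large constant $M$, let
\[
f=e^{KV}(Z+M)^{-M}=e^{KU+\Theta(Z)},\qquad\Theta(z)=z-M\log(z+M).
\]
On $\R_+$ we have $\Theta'=z/(z+M)\ge0$ and $\Theta''=M/(z+M)^2$. In the next computation the constants do not depend on $M$.

Let $n\in K*A$. By \eqref{upper}, $0\le Z(n+v)\le Z(n)+\Delta_v$, where $\Delta_v=\la p_x-\nabla U,v\ra+C/K$. We have $\Delta_v^2\le C(Z+1)/K$, and $|\Delta_v|\le M/2$ if $M$ is large. Put $\vartheta=M/(Z(n)+M)$. Then
\[
\Theta(Z(n+v))-\Theta(Z(n))\le(1-\vartheta)\Delta_v+\frac{2M\Delta_v^2}{(Z+M)^2}\le(1-\vartheta)\Delta_v+\frac CK .
\]
By the convexity of $H$ in $p$, the identity $H(x,p_x)=0$ and \eqref{U},
\[
\frac{Lf}f\le KH\big(x,(1-\vartheta)p_x+\vartheta\nabla U\big)+C\le C-c\,\frac{MZ}{Z+M}.
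\]
Fix $M$ so large that the right side is negative when $Z\ge M$. Where $Z\le M$, $f$ is bounded. Hence $Lf\le C$ on $K*A$, and $\EE_nf(N(\tau\wedge T_A))\le e^{KV(x)}+C\bar w$. At an exit point with $V\ge V_1$ we have $f\ge(CK)^{-M}e^{KV_1}$. We conclude with Lemma \ref{poly}.

(ii) Comparison with short straight paths gives $-\la\nabla W,z\ra\le\ell(x,z)$ for all $z$, wherever $W$ is differentiable. That is, $H(x,-\nabla W)\le0$ almost everywhere. Let $\tilde W$ be a mollification of $W$ at scale $\delta^4$. By Jensen's inequality, $H(x,-\nabla\tilde W)\le C\delta^4$.

Let $\Psi=-(1-\delta)\tilde W+\delta U$, so that $|\Psi+W|\le C\delta$ on $\bar G$. On $\bar A\cap\{|x-x_*|\ge\delta\}$ we have $H(x,\nabla\Psi)\le C\delta^4-c\delta^3$, which is negative for small $\delta$. So on $A\cap\{|x-x_*|\ge\delta\}$ we have $Le^{K\Psi}\le0$ by \eqref{taylor}, and $Lh=0$.

At the other points of $K*G$ we have $h\le e^{K(\Psi+C\delta)}$. Outside $A$ this holds because $W=0$. For $|x-x_*|<\delta$ it follows from (i) and $W(x_*)=V_*$. The maximum principle extends the inequality to all of $K*G$. Since $\delta$ is arbitrary, (ii) follows.
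\end{proof}

\subsection{The flux through the boundary}

For $x=n/K\in\Omega_0$ and $|z|\le k_K$,
\begin{equation}\label{flat}
K\rho\big((n+z)/K\big)=K\rho(x)+\la\nabla\rho(x),z\ra+O(k_K^2/K).
\end{equation}
The mean step of $\hat\xi^x$ is $-b(x)/\bar r(x)$, and that of the jump chain of $\xi^x$ is $F(x)/\bar r(x)$. Both have a component at most $-c$ along $\nabla\rho(x)$. Let $\zeta_i$ be the component along $\nabla\rho(x)$ of either walk after $i$ steps. By Hoeffding's inequality,
\begin{equation}\label{drift}
\PP\big(\sup_{i\ge0}\zeta_i\ge t\big)\le Ce^{-ct},\qquad\PP\big(\sup_{i\ge j}\zeta_i\ge-2\big)\le Ce^{-cj}.
\end{equation}

\begin{lemma}\label{size}
We have $\sum_n\omega_K(n)\asymp K^{1-d/2}\cZ_K=K^{d/2}I_K$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{sum}. For $y\in\partial A$ with $d(y,\cM)<\epsilon_1/2$, choose $v$ with $\la\nn(y),v\ra\le-d^{-1/2}$. Take a lattice line of direction $v$ passing within $\sqrt d$ of $Ky$. On it there is a point $n\notin K*A$ with $n+v\in K*A$ and $|n-Ky|\le C$.

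With probability at least $c^j$, the first $j$ steps of $\hat\xi^{n/K}$ are equal to $v$. If $j$ is a large constant, \eqref{flat} and \eqref{drift} show that $n+\hat\xi^{n/K}$ then stays in $K*A$ up to step $k_K$ with probability at least $1/2$. Thus $\esc_K(n)e^{-KV(n/K)}\ge ce^{-KV(y)}$. Each $n$ arises from a set of points $y$ of surface measure at most $CK^{1-d}$. Integrating over $y$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scale}(i)]
Let $\psi$ be a function on the complement of $K*A$ with $|\psi|\le1$. All estimates will be uniform in $\psi$. Put $h_\psi(n)=\EE_n(\psi(N(T_A));\,T_A<\tau)$, so that $|h_\psi|\le h$. Apply $L$ at $n_*$ to \eqref{mean} and to the identity $\EE_n\psi(N(T_A))=h_\psi(n)+(1-h(n))\pi_K(\psi)$. This gives
\begin{equation}\label{renewal}
m_K=\frac{1+Lw(n_*)}{Lh(n_*)},\qquad\frac{\pi_K(\psi)}{m_K}=\frac{Lh_\psi(n_*)}{1+Lw(n_*)} .
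\end{equation}

Take $g$ from Lemma \ref{wkb} with $k\ge C_0+2d+1$. On $(K*A)\setminus\{n_*\}$ we have $Lw=-1$. The identity $\sum gLw=\sum wL^*g$ and Lemma \ref{poly} give
\begin{equation}\label{den}
g(n_*)\big(1+Lw(n_*)\big)=\sum_ng(n)+O(K^{-1})=\sqrt{(2\pi K)^d\det\Sigma}\;\big(1+O(K^{-1})\big).
\end{equation}

On $F_0$ we have $V+W\ge V_*+c$. Apply Lemma \ref{apriori}(i) to the first term in the bound for $L^*g$, and Lemma \ref{apriori}(ii) to the second. We obtain $\sum h|L^*g|\le Ce^{-KV_*}\le C\cZ_K$. Since $Lh_\psi=0$ on $(K*A)\setminus\{n_*\}$,
\begin{equation}\label{num}
g(n_*)Lh_\psi(n_*)=-\sum_{n\notin K*A}g(n)Lh_\psi(n)+O(\cZ_K).
\end{equation}

For $n,n'\notin K*A$, let $\mathcal R(n,n')$ be the probability that the jump chain started at $n$ makes its next visit to the complement of $K*A$ at $n'$, and does so before hitting $n_*$. Put $\tilde g=K\bar rg$. Then
\begin{equation}\label{flux}
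-\sum_{n\notin K*A}g(n)Lh_\psi(n)=\sum_{n'\notin K*A}\psi(n')\Big(\tilde g(n')-\sum_{n\notin K*A}\tilde g(n)\mathcal R(n,n')\Big).
\end{equation}
Paths of more than $k_K$ steps start in $\partial_K$. By Lemma \ref{layer} they contribute at most $1/K$ to $\sum_{n'}\mathcal R(n,n')$. By \eqref{sum}, discarding them changes \eqref{flux} by $O(\cZ_K)$. The same is then true of the terms with $x'=n'/K\notin\Omega_0$.

Let $x'\in\Omega_0$, and consider a path $n_0,\dots,n_j=n'$ with $j\le k_K$ and steps $v_i=n_{i+1}-n_i$. Near $x'$ we have $\chi=1$, and $V$ and $a$ are smooth. Therefore
\[
\tilde g(n_0)\prod_{i<j}\frac{r_{v_i}(n_i/K)}{\bar r(n_i/K)}
=\tilde g(n')\prod_{i<j}\frac{r_{v_i}(x')e^{\la\nabla V(x'),v_i\ra}}{\bar r(x')}\;\big(1+O(k_K^2/K)\big).
\]
The product on the right is the probability that $n'+\hat\xi^{x'}$ follows the reversed path. Its sum over the paths retained in $\mathcal R(\cdot,n')$ is $1-\esc_K(n')$. The bracket in \eqref{flux} thus becomes $\tilde g(n')(\esc_K(n')+O(k_K^2/K))$. Combining this with \eqref{sum} and \eqref{renewal}--\eqref{num}, we get
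\[
\frac{\pi_K(\psi)}{m_K}=\sum_n\psi(n)\,\omega_K(n)+O\Big(\frac{k_K^2}K\,K^{1-d/2}\cZ_K\Big).
\]
The choice $\psi=1$ and Lemma \ref{size} give the statements on $m_K$. Taking the supremum over $\psi$ gives the estimate of $\pi_K$. Lemma \ref{expo} extends it to every initial law satisfying \textbf{(HI)}.
\end{proof}

\section{Fine structure of the excursions and general domains}\label{sec5}

\subsection{The law of a clump}

\begin{proof}[Proof of Theorem \ref{fine}(i)]
By Proposition \ref{poisson}, it suffices to show that $\dtv(Q_K,\tilde Q_K)=O(k_K^2/K)$. By Theorem \ref{scale}(i), the starting points can be coupled with this error. During the first $k_K$ jumps from $n$, the rates $r_v$ differ from $r_v(n/K)$ by $O(k_K/K)$. So the first $k_K$ steps and the first $k_K+1$ rescaled holding times of $N$ can be coupled with those of $\xi^{n/K}$, with total error $O(k_K^2/K)$. By Lemma \ref{layer}, $\cN\le k_K$ and $\tau<T_G$ outside an event of probability $O(1/K)$.
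\end{proof}

\begin{lemma}\label{equi}
Assume \textbf{(HG)}. The measures $\Lambda_K=\cZ_K^{-1}\sum_{x=n/K\in\Omega_0}e^{-KV(x)}\delta_{K\rho(x)}$ converge vaguely on $\R$ to $e^{-\theta u}du$.
\end{lemma}

\begin{proof}
For $z\in\R^d$, define $\Lambda_K^z$ in the same way with $n$ ranging over $\Z^d+z$. Let $f\in C_c(\R)$. As in \eqref{sum}, $\Lambda_K^z(f)$ is bounded uniformly in $K$ and $z$. Points at a fixed positive distance from $y$ contribute $o(1)$. Since $\nabla V(y)=\theta\nn$ and $\nabla\rho(y)=\nn$, for each fixed $z$ we have
\begin{equation}\label{shift}
\Lambda_K^z(f)=e^{-\theta\la\nn,z\ra}\Lambda_K\big(f(\cdot+\la\nn,z\ra)\big)+o(1).
\end{equation}

Let $\Lambda$ be a subsequential vague limit of $\Lambda_K$. For $z\in\Z^d$ we have $\Lambda_K^z=\Lambda_K$. So $e^{\theta u}\Lambda(du)$ is invariant under the group $\mathbb G=\{\la\nn,z\ra:z\in\Z^d\}$, which is dense by \textbf{(HG)}. Hence $\Lambda=c_0e^{-\theta u}du$ for some $c_0\ge0$. By \eqref{shift}, every $\Lambda_K^z$ has the same limit along the subsequence. On the other hand, normal coordinates give
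\[
\int_{[0,1)^d}\Lambda_K^z(f)\,dz=\frac{K^d}{\cZ_K}\int_{\Omega_0}e^{-KV}f(K\rho)\,dx\longrightarrow\int e^{-\theta u}f(u)\,du .
\]
By bounded convergence, $c_0=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{scale}(ii) and \ref{fine}(ii)]
The weight $\omega_K$ vanishes outside $\partial_K\cap K\Omega_0$. Draw $n_K$ in this set with probability proportional to $e^{-KV}$. By Lemma \ref{equi}, the normalizing constant is equivalent to $\cZ_K\int_0^1e^{-\theta u}du$. Moreover $(n_K/K,K\rho(n_K/K))$ converges in law to $(y,u)$, where $u$ has density proportional to $e^{-\theta u}$ on $[0,1]$. By Skorokhod's theorem we may assume that the convergence is almost sure.

Almost surely $u\notin\mathbb G$. By \eqref{flat}, for each fixed $z\in\Z^d$ and all large $K$, we then have $n_K+z\in K*A$ if and only if $u+\la\nn,z\ra<0$. By \eqref{flat} and \eqref{drift}, either walk started at $n_K$ is outside $K*A$ at some step between $j$ and $k_K$ with probability at most $Ce^{-cj}$. The same bound holds for the limiting walks and the half-space, over all steps after $j$.

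Let $K\to\infty$ and then $j\to\infty$. We obtain $\esc_K(n_K)\to\esc(u)$. We also obtain that the law of the clump started at $n_K$ converges in total variation to that of $\{t\ge0:u+\la\nn,\xi^y(t)\ra\ge0\}$. By bounded convergence,
\[
\sum_n\omega_K(n)=\frac{K\cZ_K}{\sqrt{(2\pi K)^d\det\Sigma}}\big(a(y)\kappa+o(1)\big).
\]
Here $\kappa>0$ by Lemma \ref{size}. Bounded convergence also gives $\tilde Q_K\to Q$. The last formula of Theorem \ref{scale} follows from $I_K\sim(2\pi/K)^{(d-1)/2}(\det\mathsf H)^{-1/2}e^{-KV_*}$.
\end{proof}

\subsection{Removing the inward condition}

\begin{proof}[Proof of Theorem \ref{general}]
We construct a set $A'\subset A$ that satisfies \textbf{(HS)} and has the same exits with high probability.

Let $E\subset\mathcal B$ be a compact, forward invariant neighborhood of $x_*$. Choose a smooth $f\ge0$ vanishing exactly on $E$, and let $\Theta_E=\int_0^\infty f\circ\varphi_t\,dt$. This function is smooth on $\mathcal B$, vanishes exactly on $E$, and satisfies $\la F,\nabla\Theta_E\ra=-f$. As $\delta\downarrow0$, the sets $\{\Theta_E<\delta\}$ shrink to $E$, and for small $\delta$ they satisfy \textbf{(HS)}. Taking for $E$ the closed forward orbit of $\bar A$, we get a smooth set $A_1\supset\bar A$ satisfying \textbf{(HS)}. The minimum of $V$ on $\partial A_1$ is at least $V_*$. So Theorem \ref{pot}(ii), applied to $A_1$, is available on $\{V\le V_*\}$.

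From now on let $E=\{V\le V_*\}$. This set is forward invariant, because following the flow costs no action. A point $x\in E\setminus A$ minimizes $V$ on $A^c$. Since $p_x\ne0$, inequality \eqref{upper} forces $x\in\partial A$ and $p_x=\theta\nn(x)$ with $\theta>0$. Then $0=H(x,p_x)>\la F(x),p_x\ra$. Thus $E$ is compact, $E\setminus A=\cM$, and $\la F,\nabla\rho\ra<0$ near $\cM$.

Let $\Xi$ be a smooth, even, convex function with $\Xi(t)=|t|$ for $|t|\ge\delta$. Put $\rho_1=\Theta_E-3\delta$ and
\[
\rho'=\tfrac12\big(\rho+\rho_1+\Xi(\rho-\rho_1)\big),\qquad A'=\{\rho'<0\}.
\]
Then $\max(\rho,\rho_1)\le\rho'\le\max(\rho,\rho_1)+\delta/2$, so $A'\subset A$. On $\{\rho'=0\}$, $\nabla\rho'$ is a convex combination of $\nabla\rho$ and $\nabla\Theta_E$. The first occurs only where $-3\delta/2\le\rho\le0$ and $\Theta_E\le3\delta$, hence near $\cM$ if $\delta$ is small. The second occurs only where $\Theta_E>0$. So $\la F,\nabla\rho'\ra<0$ on $\{\rho'=0\}$, and $A'$ satisfies \textbf{(HS)} and \textbf{(HR)}.

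We have $\rho'=\rho$ near $\cM$. On $E\setminus\cM$, either $\rho\ge-2\delta$ and $\rho'=\rho<0$, or $\rho'\le-3\delta/2$. Hence $E\setminus\cM\subset A'$. It follows that $A$ and $A'$ have the same $V_*$ and $\cM$, and the same $\omega_K$ and $I_K$ if $\Omega_0$ is small. Also $A_0\subset A'$.

Let $m_K'$ be the mean exit time of $A'$. By Theorem \ref{scale}, $m_K'\le K^Ce^{KV_*}$. Apply \eqref{renewal} and Lemma \ref{apriori}(i) to $A'$, with $\psi$ the indicator of $\{V\ge V_*+c\}$. They show that the exit point from $A'$ lies in any prescribed neighborhood of $\cM$ with probability at least $1-e^{-cK}$. By Lemma \ref{layer}, for each fixed $\delta'>0$ we have $\cN\le\delta'K$ with probability at least $1-e^{-cK}$.

So, outside an event of probability $e^{-cK}$, all states outside $K*A'$ visited during the first $[K]$ clumps lie in the region where $A$ and $A'$ coincide. On this event the first exit points agree. By the proof of Proposition \ref{poisson}, the two sets $\cO_K$ also agree on $[0,sm_K']$ with probability at least $1-e^{-cK}$. Finally, \eqref{mean} and Lemma \ref{poly} for $A_1$ give
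\[
m_K'\le m_K\le m_K'+e^{-cK}(CK^d+m_K).
\]
Thus $m_K=(1+O(e^{-cK}))m_K'$, and the three theorems pass from $A'$ to $A$.
\end{proof}

\appendix
\section{Proof of Theorem \ref{pot}}

The argument follows the classical theory of conjugate points. For diffusions, regularity of the potential was studied in this way by Day and Darden \cite{DD}. The principle that a value function is smooth where a smooth function touches it from below is also known in geometric control, see \cite{Ag}.

The Lagrangian $\ell$ is smooth, nonnegative, strictly convex and uniformly superlinear in the velocity, and $\ell(x_*,0)=0$. We use two standard facts of Tonelli's theory \cite{CI,Fa}.
\begin{itemize}
\item On a bounded time interval, curves with bounded action and a fixed end point form a relatively compact set for uniform convergence, and the action is lower semicontinuous.
\item A curve that minimizes the action between its end points, over all durations, is the projection of a solution $(\gamma,p)$ of $\dot\gamma=H_p$, $\dot p=-H_x$ with $H=0$.
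\end{itemize}

\smallskip\noindent\emph{Step 1: first bounds.}
Straight paths of unit speed show that $V$ and $W$ are Lipschitz. By \eqref{U},
\begin{equation}\label{cost}
\ell(x,z)\ge\la\nabla U(x),z\ra+c|x-x_*|^2\qquad(x\in\bar G).
\end{equation}
Hence $V\ge\min(U,\min_{\partial G}U)\ge c|x-x_*|^2$ on $\bar G$. Also $H(x,p)\ge\la F(x),p\ra+c|p|^2$, so
\begin{equation}\label{mom}
H(x,p)=0\quad\Longrightarrow\quad|p|\le C\min(1,|x-x_*|).
\end{equation}

For $y\in\partial A$, the strictly convex function $t\mapsto H(y,t\nn(y))$ vanishes at $0$ with negative slope. It has a unique positive zero $\theta(y)$, at which $\la H_p,\nn\ra>0$. The method of characteristics gives a smooth function $\phi$ near $\partial A$ with $H(x,\nabla\phi)=0$, and with $\phi=0$ and $\nabla\phi=\theta\nn$ on $\partial A$. Choose $\epsilon_0$ so that $\{|\phi|\le\epsilon_0\}$ is a compact collar of $\partial A$ in $G$ on which $\la H_p(x,\nabla\phi),\nabla\phi\ra>0$.

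In the collar the action of a path is at least the increment of $\phi$. Equality holds along the characteristics $\dot x=H_p(x,\nabla\phi)$. A path from $x_*$ to a level $\phi=t\in[0,\epsilon_0]$ crosses $\partial A$ first, so its action is at least $V_*+t$. A point of the collar with $\phi<0$ is joined to $\partial A$ with action $-\phi$. Therefore
\begin{equation}\label{touch}
V\ge V_*+\phi\quad\text{in the collar},
\end{equation}
and every path from $x_*$ that leaves $A\cup\{|\phi|<\epsilon_0\}$ has action at least $V_*+\epsilon_0$. This proves (i), except for the bound $V\le C|x-x_*|^2$, which is \eqref{upper} at $x_*$. Put $G_0=\{V<V_*+\epsilon_0\}$.

\smallskip\noindent\emph{Step 2: calibrated curves.}
The action of any path is at least the increment of $V$ along it. Call a curve \emph{calibrated} if equality holds on every bounded time interval. Such a curve is a minimizer, so it carries a momentum $p(t)$ with $H=0$. By \eqref{mom} its speed is bounded.

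Every $x$ is the end point of a calibrated curve on $(-\infty,0]$. To see this, take a minimizing sequence for $V(x)$, ending at time $0$ and extended to the past by waiting at $x_*$. Extract a locally uniform limit and use lower semicontinuity.

Let $p_x$ be the final momentum of any such curve $\gamma$. Compare $\gamma$ on $[-1,0]$ with $\gamma(t)+(1+t)z$. The first variation formula gives \eqref{upper}. In particular $p_x=\nabla V(x)$ wherever $V$ is differentiable. If a calibrated curve continues for a time $\delta$ after $t$, we may perturb the starting point of that piece instead. This gives
\begin{equation}\label{below}
V(\gamma(t)+z)\ge V(\gamma(t))+\la p(t),z\ra-C_\delta|z|^2\qquad(|z|\le1).
\end{equation}

If $x\in G_0$, then $\gamma$ stays in $\{V\le V(x)\}\subset G$. By \eqref{cost}, $\int_{-\infty}^0|\gamma-x_*|^2dt<\infty$. Since the speed is bounded, $\gamma(t)\to x_*$ as $t\to-\infty$, and the total action is $V(x)$. If $p_x=0$, then $p\equiv0$ and the action vanishes. This proves (ii).

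\smallskip\noindent\emph{Step 3: smoothness near $x_*$.}
The linearization of the Hamiltonian system at $(x_*,0)$ is
\[
\dot\xi=J_*\xi+\mathrm{diag}\big(B(x_*)+D(x_*)\big)\zeta,\qquad\dot\zeta=-J_*^T\zeta .
\]
It is hyperbolic, with unstable space $\{\xi=\Sigma\zeta\}$. The local unstable manifold is therefore a smooth graph $p=\mathbf p(x)$ with $D\mathbf p(x_*)=\Sigma^{-1}$. For $x$ near $x_*$, Steps 1 and 2 show that $(\gamma,p)$ stays near $(x_*,0)$ for all $t\le0$. So it lies on this graph. Thus $\nabla V=\mathbf p$ almost everywhere in a ball $O$ around $x_*$, and $V$ is smooth in $O$. Moreover $Db(x_*)=-\Sigma J_*^T\Sigma^{-1}$, whose eigenvalues have positive real parts.

\smallskip\noindent\emph{Step 4: smoothness at interior points of calibrated curves.}
Let $\gamma$ be calibrated on $(-\infty,\delta]$, with $\delta>0$ and $x=\gamma(0)\in G_0$. We claim that $V$ is smooth near $x$.

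Choose $T>0$ such that $z_0=\gamma(-T)\in O$. For $z\in O$, let $(x_t(z),p_t(z))$ be the Hamiltonian trajectory equal to $(z,\nabla V(z))$ at time $-T$. Let $\mathcal A_t(z)$ be $V(z)$ plus its action on $[-T,t]$. Then $\mathcal A_t(z)\ge V(x_t(z))$, with equality at $z_0$ for $t\le0$. The first variation formula gives $d\mathcal A_t=\la p_t,dx_t\ra$.

Fix a nonzero direction $z'$, and let $(\xi(t),\zeta(t))$ be the derivative of $(x_t,p_t)$ at $z_0$ in this direction. This vector never vanishes. The function
\[
f(s)=\mathcal A_t(z_0+sz')-\la p(t),x_t(z_0+sz')\ra
\]
has $f'(0)=0$ and $f''(0)=\la\zeta(t),\xi(t)\ra$. By \eqref{below}, $f(s)-f(0)\ge-C_\delta|x_t(z_0+sz')-\gamma(t)|^2$. Hence
\[
\la\zeta(t),\xi(t)\ra\ge-2C_\delta|\xi(t)|^2\qquad(-T\le t\le0).
\]
Suppose $\xi(0)=0$. Then $\xi(t)=tH_{pp}\zeta(0)+O(t^2)$. As $t\uparrow0$, the left side is negative and of order $|t|$, while the right side is $O(t^2)$. This is impossible. So $z\mapsto x_0(z)$ is a diffeomorphism near $z_0$.

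Now let $x'\to x$. Any limit point of $p_{x'}$ satisfies \eqref{upper} at $x$, so it equals $p(0)$ by \eqref{below}. Hence a calibrated curve ending at $x'$ is, at time $-T$, at a point $z$ near $z_0$, with momentum $\nabla V(z)$. This means that $p_{x'}=p_0(x_0^{-1}(x'))$, a smooth function of $x'$. Since $\nabla V(x')=p_{x'}$ almost everywhere, the claim follows.

Let $\Omega$ be the set of points of $G_0$ near which $V$ is smooth. By the claim, a calibrated curve ending in $\Omega$ lies entirely in $\Omega$. Its momentum is $\nabla V$, so it is a backward orbit of $b$, and it tends to $x_*$.

\smallskip\noindent\emph{Step 5: $\Gamma\subset\Omega$.}
Let $y\in\cM$. Along the forward characteristic of $\phi$ issued from $y$ we have $V\le V_*+\phi$, and so equality by \eqref{touch}. This characteristic extends any calibrated curve ending at $y$. By Step 4, $y\in\Omega$. Since $V-\phi$ has a local minimum at $y$, we get $\nabla V(y)=\theta(y)\nn(y)$. This proves (iv).

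Finally let $x\in\Gamma\cap A$ with $x\ne x_*$. Then $W(x)<V_*=W(x_*)$. Nearly optimal paths for $W(x)$, stopped on $\partial A$, therefore avoid a fixed neighborhood of $x_*$. By \eqref{cost} their durations are bounded. Extend them by the flow $\varphi$ to a common interval and pass to the limit. We get a path from $x$ to some $y\in\partial A$ with action $W(x)=V_*-V(x)$. This is at most $V(y)-V(x)$, so the path is calibrated. Thus $x$ is an interior point of a calibrated curve, and $x\in\Omega$ by Step 4. Since $\Gamma\setminus A=\cM$, this completes the proof of (iii). \qed

\end{document}
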